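\documentclass{amsart}
\usepackage{amssymb,enumerate,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Pl}{\mathbb{P}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\lt}{\lambda_\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\rl}{Re}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\title[Supercritical fluid equations on noncommutative Euclidean spaces]{Supercritical Navier--Stokes and Euler equations on noncommutative Euclidean spaces}
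\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDonald proved that the Navier--Stokes equations on the noncommutative Euclidean space $\Rl^d_\theta$ are globally well-posed when $\det(\theta)\neq0$. We weaken the dissipation to $(-\Delta)^\alpha$. With $k=\dim\ker(\theta)$, the energy becomes supercritical when $\alpha<(k+2)/4$. For $k\le1$ we nevertheless prove global well-posedness for all $\alpha\geq(k+2)/6$ and all data in the critical Sobolev space. This means $\alpha\geq1/3$ for non-degenerate $\theta$, and $\alpha\geq1/2$ for every nonzero $\theta$ in dimension three. If $\det(\theta)\neq0$ and the dissipation is weaker still, or absent, solutions are global for Gevrey data of any size and for generic Sobolev data. In particular, the Euler equations then have global smooth solutions for all analytic data.
\end{abstract}
\maketitle

\section{Introduction}
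Let $d\geq2$ and let $\theta$ be a real antisymmetric $d\times d$ matrix. The bounded functions on the noncommutative Euclidean space $\Rl^d_\theta$ form a von Neumann algebra $L_\infty(\Rl^d_\theta)$, with a trace $\tau$ and partial derivatives $\partial_1,\dots,\partial_d$. Its structure depends on
\[
k:=\dim\ker(\theta).
\]
When $k=0$, the space $L_2(\Rl^d_\theta)$ is the Hilbert--Schmidt class, and so the $L_2$-norm dominates the $L_\infty$-norm. McDonald \cite{McD} observed that this gives global existence for several evolution equations whose $L_2$-norm does not increase. His motivating example was the incompressible Navier--Stokes system with the Jordan product $f\circ g=\frac12(fg+gf)$.

We study this system with fractional dissipation:
\begin{equation}\label{NS}
\partial_tu+\Pl B(u,u)+\nu(-\Delta)^\alpha u=0,\qquad B(u,w)_l:=\sum_{j=1}^du_j\circ\partial_jw_l.
\end{equation}
Here $\Pl$ is the Leray projection. Either $\nu>0$ and $0<\alpha\le1$, or $\nu=\alpha=0$, in which case \eqref{NS} is the Euler system. We write $H^s$ for the $L_2$-Sobolev spaces, $V^s$ for the self-adjoint divergence-free vector fields with components in $H^s$, and $V^\infty=\bigcap_sV^s$.

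\subsection{Motivation: Regularity beyond the energy method}
The theorem of \cite[Section 7.3]{McD} says that if $k=0$ and $\alpha=1$, then every $u_0\in V^2$ has a unique global solution, smooth for $t>0$. Chen, Hong, Wang and Wang \cite{CHWW} treated $\alpha=1$ for arbitrary $\theta$. They proved local well-posedness in $L_d$, global well-posedness for small data and for $d=2$, and convergence as $\theta\to0$. The composition estimates of \cite{McD} were extended in \cite{CH}.

These large-data results rest on the energy being critical or subcritical. Although $\Rl^d_\theta$ has no dilations, products on it obey the estimates of a $k$-dimensional space (see \eqref{product} below). In this sense the critical Sobolev exponent for \eqref{NS} is $1+\frac k2-2\alpha$, and the energy method gives global regularity when $\alpha\geq\frac{k+2}4$. This is the analogue of Lions's exponent \cite{Lions}. On $\Rl^3$, regularity has been proved below Lions's exponent by a logarithm \cite{Tao,BMR}, and by a power which depends on the size of the data \cite{CoH}. We show that on $\Rl^d_\theta$ one can go below it by a fixed power.

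\subsection{Main results}
Both theorems are proved in Section \ref{global_section}.

\begin{theoremA}
Let $k\in\{0,1\}$, $\nu>0$ and $\frac{k+2}6\le\alpha\le1$. Put $s=\max\{0,1+\frac k2-2\alpha\}$. For every $u_0\in V^s$, equation \eqref{NS} has a unique solution
\[
u\in C([0,\infty),V^s)\cap L_{2,\mathrm{loc}}([0,\infty),V^{s+\alpha})\cap C^\infty((0,\infty),V^\infty)
\]
with $u(0)=u_0$.
\end{theoremA}

The content of the theorem lies in the supercritical ranges. These are $\frac13\le\alpha<\frac12$ when $\det(\theta)\neq0$, and $\frac12\le\alpha<\frac34$ when $k=1$. The latter case includes every $\theta\neq0$ in dimension three.

For non-degenerate $\theta$, the second theorem deals with all remaining values of $\alpha$. We write $D=-\ri\nabla$ and $\ip{\xi}=(1+|\xi|^2)^{1/2}$.

\begin{theoremB}
Let $\det(\theta)\neq0$ and $0\le\alpha<\frac13$.
\begin{enumerate}[{\rm (i)}]
\item If $u_0\in V^0$ and $\exp(\rho\ip{D}^{1-\alpha})u_0\in L_2$ for some $\rho>0$, then \eqref{NS} has a unique solution $u\in C^\infty([0,\infty),V^\infty)$ with $u(0)=u_0$.
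\item Let $m\in\{1,2,\dots,\infty\}$. For all $u_0$ in a dense $G_\delta$ subset of $V^m$, there is a unique solution $u\in C([0,\infty),V^0)\cap L_{\infty,\mathrm{loc}}([0,\infty),V^m)$ with $u(0)=u_0$. If $d=2$, this holds for every $u_0\in V^m$.
\end{enumerate}
\end{theoremB}

With $\nu=\alpha=0$, part (i) says that analytic solutions of the Euler equations never become singular, in any even dimension. Neither theorem assumes smallness, symmetry, or any spatial decay beyond square integrability.

One case with $\det(\theta)\neq0$ is not settled here. For $d\geq4$ and $\alpha<\frac13$, we do not know whether the meagre exceptional set in Theorem B is empty. In particular, we do not claim that the exponents in Theorem A are optimal. For comparison, the dyadic model of Katz and Pavlovi\'c has the same critical exponent as the case $k=0$. It blows up for $\alpha<\frac13$ \cite{Che}, and $\frac13$ is its sharp threshold for non-negative data and large shell ratios \cite{Zha}.

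\subsection{The role of noncommutativity}
Suppose that $k=0$, and let $Q$ be the square root of the harmonic oscillator, which plays the role of $\ip{x}$. Derivatives are commutators with the coordinates. Hence $\|\nabla z\|_2\lesssim\|Qz\|_2$ for self-adjoint $z$: spatial decay implies regularity. Spatial decay is also an ideal property, since $\|Wzf\|_2\le\|Wz\|_2\|f\|_\infty$ for any weight $W$. An exponential weight in $Q$ therefore falls on only one factor of the nonlinearity, whereas an exponential weight in $D$ falls on both.

The solution itself has no such decay, and the pressure would destroy it if it did. We write $u=v+z$, where $e^{\rho\ip{D}^\beta}v$ is small and $e^{\sigma Q^\beta}z\in L_2$, and we put the long-range parts of the pressure and the dissipation into the equation for $v$. If $\beta\geq1-\alpha$, the exponent $\sigma$ decreases only at a rate controlled by the $H^\alpha$-norm of the high frequencies of $u$, which the energy identity makes small. This proves Theorem B(i). The dissipation creates Gevrey regularity with $\beta=2\alpha$, and $2\alpha\geq1-\alpha$ exactly when $\alpha\geq\frac13$.

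Several ingredients are classical. Splitting off a small solution goes back to Calder\'on \cite{Cal}. The Gevrey estimates are those of Foias and Temam \cite{FT} and Levermore and Oliver \cite{LO}, and a radius which decreases at a solution-dependent rate is used in \cite{CGP}. We split kernels in the manner of Ewald, and obtain off-diagonal decay by the method of Combes and Thomas \cite{CT}. A comparable effect in a shell model, where high modes dissipate before a cascade can reach them, is discussed in \cite{Pal}.

\subsection{Outline of this paper}
Section \ref{prelim_section} fixes notation. Sections \ref{local_section} and \ref{gevrey_section} contain the local theory and the Gevrey estimates, which run parallel to the commutative case. Section \ref{weight_section} develops the weighted estimates, and Section \ref{global_section} applies them to \eqref{NS}.

\section{Preliminaries}\label{prelim_section}
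We refer to \cite[Section 2]{McD} for background. From now on $k\le1$ and $\alpha\geq k/2$. Constants may depend on $d,\theta,\nu,\alpha$ and other fixed exponents.

\subsection{Fourier analysis on $\Rl^d_\theta$}
The algebra $L_\infty(\Rl^d_\theta)$ is generated by unitaries satisfying $\lt(\xi)\lt(\eta)=e^{\frac\ri2(\xi,\theta\eta)}\lt(\xi+\eta)$. We write $f=\int\widehat f(\xi)\lt(\xi)\,d\xi$ and $\ip{f,g}=\tau(f^*g)$. Then
\begin{equation}\label{fourier}
\|f\|_2=(2\pi)^{d/2}\|\widehat f\|_{L_2(\Rl^d)},\qquad\|f\|_\infty\le\|\widehat f\|_{L_1(\Rl^d)},\qquad|\widehat{fg}|\le|\widehat f|*|\widehat g|.
\end{equation}
A multiplier $m(D)$ multiplies $\widehat f$ by $m$, and preserves self-adjointness if $m$ is real and even. The translations $T_h=e^{\ri(h,D)}$ are trace-preserving automorphisms. We put $\|f\|_{H^s}=\|\ip{D}^sf\|_2$, and use the same notation for vector fields.

If $u\in V^\infty$ and $f\in H^1$, not necessarily self-adjoint, then
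\begin{equation}\label{cancel}
\rl\sum_j\ip{f,u_j\partial_jf}=\rl\sum_j\ip{f,(\partial_jf)u_j}=0.
\end{equation}
Indeed, these are $\frac12\sum_j\tau(u_j\partial_j(ff^*))$ and $\frac12\sum_j\tau(u_j\partial_j(f^*f))$. Note also that $B(u,u)_l=\sum_j\partial_j(u_j\circ u_l)$, and that the trilinear form $\tau(f_1(f_2\circ f_3))$ is symmetric.

\subsection{The Schr\"odinger representation}
After an orthogonal change of coordinates, we may assume when $k=1$ that $\ker(\theta)$ is the last coordinate axis. Call the indices $j\le d-k$ \emph{horizontal}. By the Stone--von Neumann theorem,
\[
L_\infty(\Rl^d_\theta)=L_\infty(\Rl^k)\otimes\mathcal B(L_2(\Rl^{(d-k)/2})),
\]
and $\tau$ is a multiple of $\int\otimes\mathrm{Tr}$. Call an operator \emph{linear} if it is a real linear combination of the position and momentum operators on $L_2(\Rl^{(d-k)/2})$. Then $\lt(\xi)=e^{\ri(\xi,x)}$, where $x_j$ is linear for horizontal $j$, and $x_d$ is the coordinate on $\Rl$ if $k=1$. For horizontal $j$, the Weyl relations give linear operators $P_j$ with
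\[
\partial_jf=\ri(P_jf-fP_j).
\]
If $k=1$, put $P_d=0$ and $J=\ip{D_d}$. If $k=0$, put $J=1$.

The Hilbert--Schmidt norm is submultiplicative, and $H^{1/4}(\Rl)\subset L_4(\Rl)$ for functions with values in a Hilbert space. Hence
\begin{equation}\label{product}
\|fg\|_2\lesssim\|J^{1/4}f\|_2\|J^{1/4}g\|_2\le\|f\|_{H^{k/4}}\|g\|_{H^{k/4}}.
\end{equation}

\section{Local theory}\label{local_section}
For $0\le\eps\le1$, consider the equation with artificial viscosity
\begin{equation}\label{NSeps}
\partial_tu+A_\eps u+\Pl B(u,u)=0,\qquad A_\eps:=\nu(-\Delta)^\alpha-\eps\Delta.
\end{equation}
A \emph{smooth solution} is a solution which is $C^1$, and hence $C^\infty$, in time with values in $V^\infty$. Put $\kappa=1+\frac k2-\alpha\in[0,1]$.

\begin{lemma}
Let $u$ and $\tilde u$ be smooth solutions of \eqref{NSeps} with parameters $\eps$ and $\tilde\eps$, and let $w=\tilde u-u$. For integers $m\geq1$, with constants independent of $\eps$ and $\tilde\eps$,
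\begin{align}
\|u(t)\|_2^2+2\int_0^t\ip{u,A_\eps u}&=\|u(0)\|_2^2,\label{energy}\\
\frac d{dt}\|u\|_{H^m}^2+\nu\|u\|_{H^{m+\alpha}}^2&\le C_m(1+\|u\|_{H^\kappa}^2)\|u\|_{H^m}^2,\label{higher}\\
\frac d{dt}\|w\|_2^2+\nu\|w\|_{H^\alpha}^2&\le C(1+\|u\|_{H^\kappa}^2)\|w\|_2^2+|\tilde\eps-\eps|^2\|\Delta u\|_2^2.\label{difference}
\end{align}
\end{lemma}
\begin{proof}
The identity \eqref{energy} follows from \eqref{cancel}. For \eqref{higher}, differentiate the equation up to $m$ times. The terms in which all derivatives fall on $\partial_ju$ vanish by \eqref{cancel}. By \eqref{product}, each of the others is bounded by a multiple of
\[
\|u\|_{H^{m+k/4}}\|u\|_{H^{b+k/4}}\|u\|_{H^a},\qquad a+b=m+1,\quad1\le a,b\le m.
\]
The three exponents lie in $[\kappa,m+\alpha]$ and have the same sum as $\kappa,m,m+\alpha$. Since $r\mapsto\log\|u\|_{H^r}$ is convex, the product is at most $\|u\|_{H^\kappa}\|u\|_{H^m}\|u\|_{H^{m+\alpha}}$. This gives \eqref{higher}, directly if $\alpha=0$ and by Young's inequality otherwise.

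The difference solves $\partial_tw+A_{\tilde\eps}w+\Pl B(\tilde u,w)+\Pl B(w,u)=(\tilde\eps-\eps)\Delta u$. Applying \eqref{product} and the Leibniz rule to $(T_h-1)(w_j\circ w_l)$, or to $\nabla(w_j\circ w_l)$ if $\kappa=0$, we get
\[
\|w_j\circ w_l\|_{H^{1-\kappa}}\lesssim\|w\|_{H^{\alpha-k/4}}\|w\|_{H^{k/4}}\le\|w\|_2\|w\|_{H^\alpha}.
\]
Thus $|\ip{w,B(w,u)}|\lesssim\|u\|_{H^\kappa}\|w\|_2\|w\|_{H^\alpha}$, and \eqref{difference} follows in the same way.
\end{proof}

\begin{lemma}\label{local}
Let $u_0\in V^\infty$. For $\eps>0$, equation \eqref{NSeps} has a global smooth solution $u^\eps$ with datum $u_0$. Equation \eqref{NS} has a unique maximal smooth solution $u$ on an interval $[0,T_*)$, and $\|u(t)\|_{H^1}$ is unbounded if $T_*<\infty$. For $T'<T_*$, we have $u^\eps\to u$ in $C([0,T'],L_2)\cap L_2((0,T'),H^\alpha)$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Let $\eps>0$. We have $\|\nabla e^{-tA_\eps}\|\lesssim(\eps t)^{-1/2}$, and \eqref{fourier} gives
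\[
\|fg\|_{H^m}\lesssim\|f\|_{H^m}\|g\|_{H^d}+\|f\|_{H^d}\|g\|_{H^m}.
\]
Picard iteration therefore yields a smooth solution, which persists while its $H^d$-norm is bounded. The proof of \eqref{higher} also applies with $(\eps,1)$ in place of $(\nu,\alpha)$. Since \eqref{energy} bounds $\int\|u^\eps\|_{H^1}^2$ on finite intervals, $u^\eps$ is global.

As $\kappa\le1$, the case $m=1$ of \eqref{higher} bounds $\|u^\eps\|_{H^1}$ uniformly in $\eps$, on an interval depending only on an upper bound for $\|u_0\|_{H^1}$. On this interval all Sobolev norms are bounded by \eqref{higher}, and $u^\eps$ is Cauchy in $L_2$ by \eqref{difference}. This gives local existence and the continuation criterion. Uniqueness and convergence follow from \eqref{difference}.
\end{proof}

\section{Gevrey estimates}\label{gevrey_section}
Fix $0<\beta\le1$. Let $G_\rho$ be the space of $v\in V^\infty$ such that
\[
\|v\|_{G_\rho}:=\|\ip{D}^{d+1}e^{\rho\ip{D}^\beta}v\|_2<\infty.
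\]
To work with finite quantities we truncate. For $1\le M<\infty$, $0\le\rho\le1$ and $v\in V^\infty$, put
\[
\omega(\xi)=\min\{\ip{\xi},M\}^\beta,\quad g(\xi)=\ip{\xi}^{d+1}e^{\rho\omega(\xi)},\quad\Ec=\|g(D)v\|_2,\quad\Fc=\|\omega(D)^{1/2}g(D)v\|_2.
\]
Note that $\Ec\le\Fc$.

\begin{lemma}\label{gevrey}
Uniformly in $M$ and $\rho$, we have $|\ip{g(D)v,g(D)B(v,v)}|\lesssim\Ec^3+\rho\Ec\Fc^2$.
\end{lemma}
\begin{proof}
By \eqref{cancel} we may subtract $\ip{g(D)v,B(v,g(D)v)}=0$. With $\zeta=\xi-\eta$, it remains to bound
\[
\iint|g(\xi)-g(\eta)|\,|\eta|\,|\widehat v(\zeta)|\,|\widehat v(\eta)|\,g(\xi)|\widehat v(\xi)|\,d\xi\,d\eta.
\]
We have $\omega(\xi)\le\omega(\eta)+\omega(\zeta)$. If $|\zeta|\geq|\eta|/2$, this gives $|g(\xi)-g(\eta)||\eta|\lesssim g(\zeta)g(\eta)\ip{\eta}^{-d}$. If $|\zeta|<|\eta|/2$, we integrate the bound $|\nabla g|\lesssim\ip{\cdot}^{-1}(1+\rho\omega)g$ along the segment from $\eta$ to $\xi$, and get
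\[
|g(\xi)-g(\eta)||\eta|\lesssim g(\zeta)g(\eta)\ip{\zeta}^{-d}\big(1+\rho\,\omega(\xi)^{1/2}\omega(\eta)^{1/2}\big).
\]
Since $\|\ip{\cdot}^{-d}g\widehat v\|_{L_1(\Rl^d)}\lesssim\Ec$, Young's convolution inequality completes the proof.
\end{proof}

\begin{lemma}\label{smoothing}
Let $\nu>0$ and $\beta\le2\alpha$, and let $u$ be a smooth solution of \eqref{NS}. Then $u(t)\in G_{\nu t/2}$ for all sufficiently small $t>0$.
\end{lemma}
\begin{proof}
Take $v=u(t)$ and $\rho=\nu t/2$. Since $|\xi|^{2\alpha}\geq\omega(\xi)-1$, Lemma \ref{gevrey} gives
\[
\frac12\frac d{dt}\Ec^2+\frac\nu2\Fc^2\le\nu\Ec^2+C\Ec^3+C\nu t\Ec\Fc^2.
\]
Thus $\Ec'\le\nu\Ec+C\Ec^2$ while $Ct\Ec\le\frac12$. As $\Ec(0)=\|u(0)\|_{H^{d+1}}$, this bounds $\Ec$ on an interval independent of $M$, uniformly in $M$. Let $M\to\infty$.
\end{proof}

\section{Weighted estimates on $\Rl^d_\theta$}\label{weight_section}
Let $\Nc$ be the number operator on $L_2(\Rl^{(d-k)/2})$, and let $Q=(1+\Nc)^{1/2}$. A creation or annihilation operator maps the eigenspace $\{\Nc=n\}$ to $\{\Nc=n\pm1\}$ with norm at most $\sqrt{n+1}$. Hence $Q^{a-1}PQ^{-a}$ is bounded for every linear $P$ and every $a\in\Rl$. For horizontal $j$ and $0\le\gamma\le1$, it follows that
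\begin{equation}\label{decay_regularity}
\||D_j|^\gamma f\|_2\lesssim\|Q^\gamma f\|_2+\|fQ^\gamma\|_2.
\end{equation}
For $\gamma=1$ this is immediate. The other cases follow from the Heinz inequality, applied to $|D_j|$ and the sum of the commuting operators of left and right multiplication by $Q$.

\subsection{Weights and the heat semigroup}
A \emph{bounded weight} is an operator $W=e^{\phi(Q)}$, where $\phi:[1,\infty)\to\Rl$ is $1$-Lipschitz and eventually constant. It is a scalar plus a finite matrix in the Hermite basis, so multiplication by $W^{\pm1}$ preserves every $H^m$. For an operator $\mathcal T$ on $L_2(\Rl^d_\theta)$, write $\mathcal T^Wy=W\,\mathcal T(W^{-1}y)$. Then
\[
\partial_j^Wy=\partial_jy-b_jy,\quad T_h^Wy=c_hT_hy,\qquad\text{where }b_j:=(\partial_jW)W^{-1},\quad c_h:=W\,T_h(W^{-1}).
\]

\begin{lemma}\label{conjugation}
There is a constant $C_0$ such that for all bounded weights $W$,
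\[
\|b_j\|_\infty\le C_0,\qquad\|W\lt(\xi)W^{-1}\|_\infty\le e^{C_0|\xi|},\qquad\|c_h-1\|_\infty\le e^{C_0|h|}-1.
\]
\end{lemma}
\begin{proof}
The values of $\phi(Q)$ on $\{\Nc=n\}$ and $\{\Nc=n\pm1\}$ differ by at most $(n+1)^{-1/2}$. So if $P$ is linear, then $b=WPW^{-1}-P$ is bounded, with norm at most a constant times the size of the coefficients of $P$. The Dyson series for $We^{\ri P}W^{-1}=e^{\ri(P+b)}$ gives $\|We^{\ri P}W^{-1}-e^{\ri P}\|_\infty\le e^{\|b\|_\infty}-1$. It remains to note that $b_j=\ri(P_j-WP_jW^{-1})$ and $c_h=We^{\ri(h,P)}W^{-1}e^{-\ri(h,P)}$.
\end{proof}

\begin{lemma}\label{heat}
Let $R\geq1$. Uniformly in $0<r\le R$ and in the bounded weight $W$:
\begin{enumerate}[{\rm (i)}]
\item $\|(\partial^\mu e^{r\Delta})^W-\partial^\mu e^{r\Delta}\|_{L_2\to L_2}\le C_Rr^{(1-|\mu|)/2}$ for multi-indices with $|\mu|\le2$;
\item $|\ip{y,((e^{r\Delta})^W-e^{r\Delta})y}|\le C_Rr^{(1+\alpha)/2}\|y\|_2\|y\|_{H^\alpha}$.
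\end{enumerate}
\end{lemma}
\begin{proof}
Let $p_r$ be the heat kernel on $\Rl^d$. The norm in (i) is at most $\int|\partial^\mu p_r(h)|(e^{C_0|h|}-1)\,dh$, which has the stated size.

The inner product in (ii) is $\frac12\int p_r(h)(\Phi(h)+\Phi(-h))\,dh$, where $\Phi(h)=\ip{y,(c_h-1)T_hy}$. Since $T_h(c_{-h})=c_h^{-1}$, we have $\Phi(-h)=\ip{T_hy,(c_h^{-1}-1)y}$. Therefore
\[
\Phi(h)+\Phi(-h)=\ip{y,(c_h-1)(T_hy-y)}-\ip{T_hy-y,(c_h-1)y}+\ip{T_hy,(c_h-1)^2c_h^{-1}y}.
\]
As $\|T_hy-y\|_2\le2|h|^\alpha\|y\|_{H^\alpha}$, this is at most $Ce^{C|h|}|h|^{1+\alpha}\|y\|_2\|y\|_{H^\alpha}$ in absolute value. Integrating against $p_r$ proves (ii).
\end{proof}

\subsection{Weights and Gevrey elements}
Fix $0<\rho_0\le\frac12$. Constants may now depend on $\rho_0$. For $1\le M\le\infty$, put
\[
W_{\sigma,M}=\exp(\sigma\min\{Q,M\}^\beta).
\]
This is a bounded weight if $0<\sigma\le1$ and $M<\infty$.

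\begin{lemma}\label{gevrey_conjugation}
There is $\sigma_0\in(0,\frac13]$ with the following property. Let $v\in G_{\rho_0}$, let $a$ be a component of $v$ or of $\nabla v$, and let $W=W_{\sigma,M}$ with $0<\sigma\le3\sigma_0$. Then, uniformly in $\sigma$ and $M$,
\begin{enumerate}[{\rm (i)}]
\item $\|WaW^{-1}\|_\infty\lesssim\|v\|_{G_{\rho_0}}$;
\item $\|Q^{\mu_1}(WaW^{-1}-a)Q^{\mu_2}\|_\infty\lesssim\|v\|_{G_{\rho_0}}$ if $M=\infty$ and $\mu_1+\mu_2=1-\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For integers $m\geq1$, let $\Pi_m$ be the spectral projection of $Q$ for $[m,m+1)$. Lemma \ref{conjugation}, with $\phi(q)=\pm\min\{q,m+n+1\}$, gives $\|\Pi_m\lt(\xi)\Pi_n\|_\infty\le e^{C_0|\xi|+1-|m-n|}$. Also, $\int e^{\rho_0|\xi|^\beta}|\widehat a(\xi)|\,d\xi\lesssim\|v\|_{G_{\rho_0}}$ by the Cauchy--Schwarz inequality. Split the integral $a=\int\widehat a(\xi)\lt(\xi)\,d\xi$ at $|\xi|=|m-n|/(2C_0)$. For sufficiently small $\sigma_0$, we obtain
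\[
\|\Pi_ma\Pi_n\|_\infty\lesssim e^{-4\sigma_0|m-n|^\beta}\|v\|_{G_{\rho_0}}.
\]
Conjugation by $W$ increases the norm of this block by a factor of at most $Ce^{3\sigma_0|m-n|^\beta}$. Summing over the diagonals proves (i).

For (ii), let $w(q)=e^{\sigma q^\beta}$. Since $|q^\beta-m^\beta|\le\min\{m^{\beta-1}|q-m|,|q-m|^\beta\}$, we have
\[
|(w(q)/w(m))^{\pm1}-1|\le m^{\beta-1}|q-m|e^{\sigma|q-m|^\beta}.
\]
With $U=W/w(m)$, write $WaW^{-1}-a=(U-1)aU^{-1}+a(U^{-1}-1)$. This gives
\[
\|\Pi_m(WaW^{-1}-a)\Pi_n\|_\infty\lesssim m^{\beta-1}(1+|m-n|)e^{-\sigma_0|m-n|^\beta}\|v\|_{G_{\rho_0}}.
\]
Both $m/n$ and $n/m$ are at most $1+|m-n|$, so we can again sum over the diagonals.
\end{proof}

\subsection{Trilinear estimates}
Our weights act only on the left. Self-adjointness lets them control powers of $Q$ on the right as well.

\begin{lemma}\label{symmetry}
Let $z=z^*\in L_2$ and $W=W_{\sigma,\infty}$, where $\sigma_0/2\le\sigma\le\sigma_0$. For $a\in\Rl$ and $b,c\geq0$,
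\begin{align}
\|Q^aWzQ^b\|_2&\lesssim\|Q^{a+b}Wz\|_2,\label{move}\\
\|Q^ae^{2\sigma_0Q^\beta}(J^cz)Q^b\|_2&\lesssim\|e^{3\sigma_0Q^\beta}z\|_2^{5/6}\|J^{6c}z\|_2^{1/6}.\label{finite}
\end{align}
\end{lemma}
\begin{proof}
Let $z_{pq}$ be the blocks of $z$ with respect to the eigenspaces of $Q$, indexed by the eigenvalues. Then $\|z_{pq}\|_2=\|z_{qp}\|_2$. If $q\le p$, then $p^aw(p)q^b\le p^{a+b}w(p)$. If $q>p$, then $p^aw(p)\lesssim q^aw(q)$, so that $p^aw(p)q^b\lesssim q^{a+b}w(q)$. This proves \eqref{move}.

The square of the left side of \eqref{finite} is at most $C\sum_{p,q}e^{5\sigma_0\max\{p,q\}^\beta}\|J^cz_{pq}\|_2^2$. Now apply H\"older's inequality, and use the symmetry of the blocks again.
\end{proof}

We now impose the following condition on $\beta$:
\begin{equation}\label{hypothesis}
k=0\text{ and }\beta\geq1-\alpha,\qquad\text{or}\qquad k=1,\ \alpha\geq\tfrac12\text{ and }\beta=1.
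\end{equation}
Given $W$ and vector fields $z,v,f$, put $y=Wz$, $E_j=Wv_jW^{-1}-v_j$ and
\[
\Ic(f)=\sum_{j,l}\tau(y_l^*y_j\partial_jf_l),\qquad\Jc=\sum_{j,l}\ip{y_l,E_j\partial_jy_l}.
\]

\begin{lemma}\label{trilinear}
Assume \eqref{hypothesis}. Let $z\in V^\infty$ with $e^{3\sigma_0Q^\beta}z\in L_2$, let $v\in G_{\rho_0}$ and let $f\in V^\infty$. Let $W=W_{\sigma,\infty}$ with $\sigma_0/2\le\sigma\le\sigma_0$, and put $Z=\|Q^{\beta/2}y\|_2$. Then
\[
|\Ic(f)|\lesssim\|f\|_{H^\alpha}Z\big(Z+k\|y\|_{H^{1/2}}\big),\qquad|\Jc|\lesssim\|v\|_{G_{\rho_0}}\big(Z^2+k\|y\|_{H^{1/2}}^2\big).
\]
\end{lemma}
\begin{proof}
All the norms below are finite by \eqref{finite} and \eqref{decay_regularity}.

\emph{Horizontal terms of $\Ic$.} Put $\gamma=\beta$ if $k=0$, and $\gamma=\frac12$ if $k=1$. Since $1-\gamma\le\alpha$, we have
\begin{equation}\label{duality}
|\tau(y_l^*y_j\partial_jf_l)|\le\|f\|_{H^\alpha}\||D_j|^\gamma(y_l^*y_j)\|_2.
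\end{equation}
For horizontal $j$ we use \eqref{decay_regularity}. After taking adjoints, it suffices to bound $\|Q^\gamma y_l^*y_j\|_2$ for all pairs of indices. By \eqref{product}, and by \eqref{move} applied to $J^{1/4}z_l$,
\[
\|Q^\gamma y_l^*y_j\|_2=\|(Q^{-\gamma/2}y_lQ^\gamma)^*(Q^{\gamma/2}y_j)\|_2\lesssim\|J^{1/4}Q^{\gamma/2}y\|_2^2.
\]
The right side equals $Z^2$ if $k=0$, and is at most $Z\|y\|_{H^{1/2}}$ if $k=1$.

\emph{The term $j=d$ of $\Ic$, when $k=1$.} For functions $\varphi,\psi$ on $\Rl$ and $q>0$,
\[
\||D|^{1/2}(\varphi\psi)\|_2\lesssim q^{-1/2}\|(q+|D|)^{1/2}\varphi\|_2\|(q+|D|)\psi\|_2.
\]
For $q=1$ this holds because $H^1(\Rl)$ multiplies $H^{1/2}(\Rl)$, and the general case follows by scaling. It extends to Hilbert--Schmidt-valued functions, by applying it to the norms of their Fourier transforms. Let $y^{(q)}=1_{\{q\}}(Q)y$. Then $y_l^*y_d=\sum_q(y_l^{(q)})^*y_d^{(q)}$, and the Cauchy--Schwarz inequality in $q$ gives
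\[
\||D_d|^{1/2}(y_l^*y_d)\|_2\lesssim\big(Z+\|y\|_{H^{1/2}}\big)\big(Z+\|Q^{-1/2}\partial_dy_d\|_2\big).
\]
Since $\dv z=0$, we have $\partial_dy_d=\sum_{j<d}(b_jy_j-\partial_jy_j)$. Hence, by \eqref{move},
\[
\|Q^{-1/2}\partial_dy_d\|_2\lesssim\|Q^{1/2}y\|_2+\|Q^{-1/2}yQ\|_2\lesssim Z.
\]
Together with \eqref{duality}, this completes the bound for $\Ic$.

\emph{Horizontal terms of $\Jc$.} Write $\partial_jy_l=\ri(P_jy_l-y_lP_j)$. Put $\mu=(1-\beta)/2$ and $X=Q^{-\mu}y_lQ^{1/2}$. Then
\begin{align*}
\ip{y_l,E_jP_jy_l}&=\ip{Q^{\beta/2}y_l,(Q^{-\beta/2}E_jQ^{1-\beta/2})(Q^{\beta/2-1}P_jQ^{-\beta/2})Q^{\beta/2}y_l},\\
\ip{y_l,E_jy_lP_j}&=\ip{X,(Q^\mu E_jQ^\mu)X(Q^{-1/2}P_jQ^{-1/2})}.
\end{align*}
By \eqref{move}, $\|X\|_2\lesssim Z$. Lemma \ref{gevrey_conjugation}(ii) therefore bounds both terms by $C\|v\|_{G_{\rho_0}}Z^2$.

\emph{The term $j=d$ of $\Jc$, when $k=1$.} By Lemma \ref{gevrey_conjugation}(i), $\|E_d\|_\infty+\|\partial_dE_d\|_\infty\lesssim\|v\|_{G_{\rho_0}}$. Interpolation gives $\|J^{1/2}(E_d^*y_l)\|_2\lesssim\|v\|_{G_{\rho_0}}\|J^{1/2}y_l\|_2$. So $|\ip{E_d^*y_l,\partial_dy_l}|\lesssim\|v\|_{G_{\rho_0}}\|y\|_{H^{1/2}}^2$.
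\end{proof}

\section{Global regularity}\label{global_section}

\subsection{Gevrey initial data}
\begin{proposition}\label{main}
Assume \eqref{hypothesis}, and let $u_0\in G_{2\rho_0}$ for some $0<\rho_0\le\frac12$. Then the maximal smooth solution $u$ of \eqref{NS} is global.
\end{proposition}
\begin{proof}
Suppose that $T:=T_*<\infty$, and let $u^\eps$ be as in Lemma \ref{local}. Let $\delta\in(0,1]$ be small. The conditions on $\delta$, imposed in Steps 1 and 4, involve only $T$, $\rho_0$ and the fixed parameters. Constants are independent of $\eps$ unless indicated.

\emph{Step 1: Splitting the solution.} Let $R\geq1$ and $S=e^{R\Delta}$. If $0<\alpha<1$, then $(-\Delta)^\alpha=c\int_0^\infty(1-e^{r\Delta})r^{-1-\alpha}\,dr$ for some $c>0$. In this case put $K=\nu c\int_R^\infty e^{r\Delta}r^{-1-\alpha}\,dr\geq0$, so that
\begin{equation}\label{screened}
\nu(-\Delta)^\alpha+K=\nu c\int_0^R(1-e^{r\Delta})r^{-1-\alpha}\,dr+\frac{\nu c}{\alpha R^\alpha}.
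\end{equation}
If $\alpha\in\{0,1\}$, put $K=0$. Then $u^\eps$ is a solution of
\begin{equation}\label{v_equation}
\partial_tv+(A_\eps+K)v+\Pl(1-S)B(v,v)=f^\eps,\qquad f^\eps:=Ku^\eps-\Pl SB(u^\eps,u^\eps).
\end{equation}
By \eqref{fourier} and \eqref{energy},
\[
|\widehat{f^\eps}(\xi)|\lesssim e^{-R|\xi|^2}\big(\nu R^{-\alpha}|\widehat{u^\eps}(\xi)|+|\xi|\,\|u_0\|_2^2\big).
\]
We can therefore fix $R$ such that $\|f^\eps(t)\|_{G_1}\le\delta/(4T)$ for all $t$ and $\eps$.

The map $a\mapsto(\Delta-\nabla\dv)e^\Delta a$ is bounded from the self-adjoint $L_2$ vector fields into $G_{2\rho_0}$. Its range is dense, since it contains every element of $V^0$ whose Fourier support is compact in $\Rl^d\setminus\{0\}$. By Lemma \ref{heat}(i) with $W=e^{\min\{Q,M\}}$ and $M\to\infty$, it preserves the condition $e^Qa\in L_2$. Self-adjoint fields with this property are dense in $L_2$, as one sees by compressing with spectral projections of $Q$. We may thus fix $z_0\in V^\infty$ with
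\[
e^Qz_0\in L_2,\qquad\|u_0-z_0\|_{G_{2\rho_0}}\le\delta/4.
\]

Let $v$ solve \eqref{v_equation} with $v(0)=u_0-z_0$. As in Lemma \ref{local}, it exists and is smooth while its $H^d$-norm is bounded. Apply Lemma \ref{gevrey} with $\rho=\rho_0(2-t/T)$. Since $\|g(D)SB(v,v)\|_2\lesssim\|v\|_2^2$ uniformly in $R$ and $M$, we obtain
\[
\frac12\frac d{dt}\Ec^2+\frac{\rho_0}T\Fc^2\le C\Ec\Fc^2+\frac\delta{4T}\Ec,\qquad t\le T.
\]
We require $C\delta\le\rho_0/T$. Then $\Ec'\le\delta/(4T)$ while $\Ec\le\delta$, and so $\Ec\le\delta/2$ throughout. Letting $M\to\infty$, we see that $v$ exists on $[0,T]$ and
\begin{equation}\label{v_small}
\|v(t)\|_{G_{\rho_0}}\le\delta,\qquad0\le t\le T.
\end{equation}

The difference $z=u^\eps-v$ takes values in $V^\infty$, and satisfies $z(0)=z_0$ and
\begin{equation}\label{z_equation}
\partial_tz+(A_\eps+K)z+\dv F-S\dv F+\nabla\pi=0,
\end{equation}
where
\[
F_{jl}=\tfrac12(z_ju^\eps_l+z_lu^\eps_j+v_jz_l+v_lz_j),\qquad\pi=\sum_{j,l}\int_0^R\partial_j\partial_le^{r\Delta}F_{jl}\,dr.
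\]

\emph{Step 2: A weighted energy inequality.} Let $W=W_{\sigma,M}$ with $\sigma\le3\sigma_0$ and $M<\infty$. Put $y=Wz$ and $\Gamma(t)=1+\|u^\eps(t)\|_{H^\alpha}$. We claim that, uniformly in $\sigma$ and $M$,
\begin{equation}\label{weighted}
\rl\ip{W^2z,\partial_tz}+\frac\nu2\|y\|_{H^\alpha}^2+\frac\eps2\|y\|_{H^1}^2\le C_R\Gamma^2\|y\|_2^2+|\Ic(u^\eps)|+|\Jc|.
\end{equation}
To prove this, pair \eqref{z_equation} with $W^2z$.

For the linear terms, we have
\[
\rl\ip{y,(-\Delta)^Wy}=\rl\sum_j\ip{\partial_jy+b_j^*y,\partial_jy-b_jy}\geq\|y\|_{H^1}^2-C\|y\|_2\|y\|_{H^1}.
\]
If $0<\alpha<1$, we also use \eqref{screened} and Lemma \ref{heat}(ii), noting that $r^{(1+\alpha)/2}r^{-1-\alpha}$ is integrable at zero. In all cases,
\[
\rl\ip{y,(A_\eps+K)^Wy}\geq\nu\|y\|_{H^\alpha}^2+\eps\|y\|_{H^1}^2-C_R\|y\|_2\big(\|y\|_{H^\alpha}+\eps\|y\|_{H^1}\big).
\]

Next, \eqref{product}, \eqref{v_small} and Lemma \ref{gevrey_conjugation}(i) give $\|WF\|_2\lesssim\Gamma\|y\|_{H^\alpha}$. The multiplier $\int_0^R\partial_j\partial_le^{r\Delta}\,dr$ has symbol bounded by $1$, and $r^{-1/2}$ is integrable at zero. Hence Lemma \ref{heat}(i) gives
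\[
\|W\pi\|_2+\|WS\dv F\|_2\le C_R\Gamma\|y\|_{H^\alpha}.
\]
Since $\dv y=\sum_lb_ly_l$, we have
\[
\ip{y,W\nabla\pi}=-\sum_l\ip{(b_l+b_l^*)y_l,W\pi}.
\]
So the last two terms of \eqref{z_equation} contribute at most $C_R\Gamma\|y\|_2\|y\|_{H^\alpha}$.

Finally, $\dv F=B(u^\eps,u^\eps)-B(v,v)$, and so
\[
2W(\dv F)_l=\sum_j\Big(y_j\partial_ju^\eps_l+(\partial_jy_l-b_jy_l)u^\eps_j+(v_j+E_j)(\partial_jy_l-b_jy_l)+W(\partial_jv_l)W^{-1}y_j\Big).
\]
Pair this with $y_l$ and take real parts. The terms $(\partial_jy_l)u^\eps_j$ and $v_j\partial_jy_l$ drop out by \eqref{cancel}. The terms $y_j\partial_ju^\eps_l$ and $E_j\partial_jy_l$ give $\Ic(u^\eps)$ and $\Jc$. The remaining terms contribute at most $C\Gamma\|y\|_2\|y\|_{H^\alpha}$. Young's inequality now proves \eqref{weighted}. (When $\nu=0$, we have $H^\alpha=L_2$.)

\emph{Step 3: Removing the truncation.} Fix $\eps>0$ and take $\sigma=3\sigma_0$. Since $u^\eps$ is smooth on $[0,T]$, we have $|\Ic(u^\eps)|+|\Jc|\le C_\eps\|y\|_2\|y\|_{H^1}$, uniformly in $M$. The artificial viscosity in \eqref{weighted} absorbs the $H^1$-norm. By Gronwall's inequality and monotone convergence,
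\[
\sup_{0\le t\le T}\|e^{3\sigma_0Q^\beta}z(t)\|_2<\infty.
\]
This bound depends on $\eps$, and is used only to justify the computations.

Let $\sigma\le\sigma_0$ and let $M\to\infty$. By \eqref{finite}, \eqref{decay_regularity} and dominated convergence, $W_{\sigma,M}z$ converges in $H^1$ and $W_{\sigma,M}^2z$ converges in $L_2$. The operators $E_j$ are uniformly bounded and converge blockwise, hence weakly. So \eqref{weighted} holds for $M=\infty$. Moreover, \eqref{finite} shows that $Qe^{2\sigma_0Q^\beta}z(t)$ is continuous in $L_2$. Thus, for any $C^1$ function $\sigma(t)\in(0,\sigma_0]$, with $W=W_{\sigma(t),\infty}$ and $Z=\|Q^{\beta/2}y\|_2$,
\begin{equation}\label{derivative}
\frac12\frac d{dt}\|y\|_2^2=\sigma'Z^2+\rl\ip{W^2z,\partial_tz}.
\end{equation}

\emph{Step 4: A bound independent of $\eps$.} For $L\geq1$, put $\eta_\eps(t)=\|1_{\{|D|>L\}}u^\eps(t)\|_{H^\alpha}$, and define $\eta_0$ in the same way from $u$. By \eqref{fourier} and \eqref{energy}, $\|\nabla1_{\{|D|\le L\}}u^\eps\|_\infty\le C_L$. We apply Lemma \ref{trilinear} to the high-frequency part of $u^\eps$. If $\delta$ is sufficiently small and $\sigma_0/2\le\sigma\le\sigma_0$, then
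\begin{equation}\label{loss}
|\Ic(u^\eps)|+|\Jc|\le C_L\|y\|_2^2+C_1(\delta+\eta_\eps+\eta_\eps^2)Z^2+\frac\nu2\|y\|_{H^\alpha}^2.
\end{equation}
The last term is needed only when $k=1$. The constant $C_1$ does not depend on $\delta$, $R$, $L$ or $\eps$, and our final requirement on $\delta$ is $C_1\delta T\le\sigma_0/4$.

By \eqref{energy}, $u\in L_2((0,T),H^\alpha)$. By dominated convergence, we can fix $L$ such that
\[
C_1\int_0^T(\eta_0+\eta_0^2)\,dt<\frac{\sigma_0}4.
\]
Let $T'<T$. By Lemma \ref{local}, $\eta_\eps\to\eta_0$ in $L_2(0,T')$. Hence, for all sufficiently small $\eps$, the function
\[
\sigma(t)=\sigma_0-C_1\int_0^t(\delta+\eta_\eps+\eta_\eps^2)
\]
stays in $[\sigma_0/2,\sigma_0]$ on $[0,T']$. Combining \eqref{weighted}, \eqref{derivative} and \eqref{loss}, we get
\[
\frac12\frac d{dt}\|y\|_2^2\le(C_R\Gamma^2+C_L)\|y\|_2^2,\qquad0\le t\le T'.
\]
The integral $\int_0^T\Gamma^2$ is bounded by \eqref{energy}, and $\|y(0)\|_2\le\|e^Qz_0\|_2$. Therefore $\|y(t)\|_2$ is bounded on $[0,T']$ by a constant independent of $\eps$ and $T'$.

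\emph{Step 5: Conclusion.} For horizontal $j$, \eqref{decay_regularity} and $z=z^*$ give $\|\partial_jz\|_2\lesssim\|Qz\|_2\lesssim\|y\|_2$. Using \eqref{v_small} and letting $\eps\to0$, we find that the horizontal derivatives of $u$ are bounded in $L_2$ on $[0,T)$.

If $k=1$, we must also bound $\partial_du$. Since $\partial_du_d=-\sum_{j<d}\partial_ju_j$, every term of $B(\partial_du,u)$ is the product of a component of $\partial_du$ and a horizontal derivative of $u$. By \eqref{cancel} and \eqref{product},
\[
\frac12\frac d{dt}\|\partial_du\|_2^2+\nu\||D|^\alpha\partial_du\|_2^2\le C\|J^{1/4}\partial_du\|_2^2\le C\|\partial_du\|_2\|\partial_du\|_{H^{1/2}}.
\]
As $\alpha\geq\frac12$, the inequalities of Young and Gronwall bound $\|\partial_du\|_2$ on $[0,T)$.

In both cases $\|u(t)\|_{H^1}$ is bounded on $[0,T)$, contradicting Lemma \ref{local}.
\end{proof}

\subsection{Critical initial data}
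\begin{proof}[Proof of Theorem A]
Take $\beta=\frac23$ if $k=0$, and $\beta=1$ if $k=1$. Then \eqref{hypothesis} holds and $\beta\le2\alpha$. By Lemma \ref{smoothing}, a smooth solution satisfies the hypothesis of Proposition \ref{main} at a small positive time. Hence every smooth solution extends globally.

Now let $u_0\in V^s$, and let $u^n$ be the global smooth solution with datum $e^{\Delta/n}u_0$. We claim that $(u^n)$ is bounded in $L_2((0,t_*),H^{s+\alpha})$ for some $t_*>0$. If $s=0$, this follows from \eqref{energy}.

Otherwise $0<s<1$ and $s+\alpha=\kappa$. Let $t_n\le1$ be maximal subject to $\int_0^{t_n}\|u^n\|_{H^\kappa}^2\le1$. The translate $T_hu^n$ is also a solution, so \eqref{difference} gives
\begin{equation}\label{translate}
\sup_{t\le t_n}\|(T_h-1)u^n(t)\|_2^2+\int_0^{t_n}\|(T_h-1)u^n\|_{H^\alpha}^2\,dt\le C\|(T_h-1)u_0\|_2^2.
\end{equation}
For $|\xi|\geq L\geq1$, we have $\int_{|h|\le1/L}|e^{\ri(h,\xi)}-1|^2|h|^{-d-2s}\,dh\gtrsim\ip{\xi}^{2s}$. Integrating \eqref{translate} in $h$, and using \eqref{energy} for the low frequencies, we obtain
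\[
\int_0^{t_n}\|u^n\|_{H^\kappa}^2\,dt\le C\int_{|h|\le1/L}\frac{\|(T_h-1)u_0\|_2^2}{|h|^{d+2s}}\,dh+Ct_nL^2\|u_0\|_2^2.
\]
Since $u_0\in H^s$, we can fix $L$ so that the first term is at most $\frac12$. If $t_n<1$, the left side equals $1$. Hence $\inf_nt_n>0$, which proves the claim.

In both cases $\kappa\le s+\alpha$. By \eqref{difference}, $u^n$ converges in $C([0,t_*],L_2)$, and the limit $u$ belongs to $L_2((0,t_*),H^{s+\alpha})$. Interpolation and \eqref{energy} give $\|u^n\|_{H^{m+\alpha}}^2\geq c\|u^n\|_{H^m}^{2+2\alpha/m}$ with $c>0$ independent of $n$. It follows from \eqref{higher} that
\[
\|u^n(t)\|_{H^m}^2\le C_mt^{-m/\alpha},\qquad0<t\le t_*,
\]
uniformly in $n$. So $u$ is a smooth solution on $(0,t_*]$, and it extends globally by the first paragraph. If $s>0$, continuity in $H^s$ at $t=0$ follows from \eqref{translate} and dominated convergence in $h$.

For uniqueness, apply \eqref{difference} and Gronwall's inequality to two solutions on $[t_0,t]$, and let $t_0\to0$.
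\end{proof}

\subsection{Weak dissipation and the Euler equations}
\begin{proof}[Proof of Theorem B]
Part (i) is Proposition \ref{main} with $\beta=1-\alpha$ and $2\rho_0<\min\{\rho,1\}$.

For (ii), let $\Oc_T$ be the set of $u_0\in V^1$ having a $V^1$-neighbourhood in which all smooth data give solutions on $[0,T]$, with a common bound in $H^1$. This set is open by definition. Let $\bar u$ be a global smooth solution, let $u$ be another smooth solution, and put $w=u-\bar u$. By \eqref{cancel} and \eqref{product},
\[
\frac d{dt}\|w\|_{H^1}^2\lesssim\big(\|\bar u\|_{H^2}+\|w\|_{H^1}\big)\|w\|_{H^1}^2.
\]
If $\|w(0)\|_{H^1}$ is small enough, this inequality and Lemma \ref{local} show that $u$ exists on $[0,T]$ with $\|w\|_{H^1}\le1$. Hence $\bar u(0)\in\Oc_T$. In particular, $\Oc_T$ contains all the data in (i), and these are dense in every $V^m$. Thus $V^m\cap\bigcap_{T=1}^\infty\Oc_T$ is a dense $G_\delta$ subset of $V^m$.

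Let $u_0$ belong to this set, and fix $T$. For large $n$, the solutions with data $e^{\Delta/n}u_0$ are uniformly bounded in $H^1$ on $[0,T]$. They are then bounded in $V^m$ by \eqref{higher}, and Cauchy in $C([0,T],L_2)$ by \eqref{difference}. Their limit is the required solution. Any solution which is bounded in $V^1$ has $\partial_tu$ bounded in $L_2$, by \eqref{product} and $2\alpha\le1$. Also, \eqref{cancel} extends to $u\in V^1$ by continuity. The proof of \eqref{difference} therefore applies to such solutions, and gives uniqueness.

Finally, let $d=2$. A traceless scalar $2\times2$ matrix $(a_{ij})$ has scalar square, so $\sum_{i,j,l}a_{il}a_{ij}a_{jl}=0$. Since $\tau(f_1(f_2\circ f_3))$ is a symmetric trilinear form, this polynomial identity implies that
\[
\sum_{i,j,l}\tau\big(\partial_iu_l(\partial_iu_j\circ\partial_ju_l)\big)=0,\qquad u\in V^\infty.
\]
Hence $\|\nabla u\|_2$ does not increase along smooth solutions, and $\Oc_T=V^1$ for every $T$.
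\end{proof}

\end{document}
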